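\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rmk}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathbb K}
\newcommand{\Vsc}{\mathrm{V}_{\mathrm{sc}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\hor}{hor}

\begin{document}

\title[Approximation without the Veech group]{Diophantine approximation on
Veech surfaces, without the Veech group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three theorems of Hubert and Schmidt on
approximation by saddle connection vectors. Their main result, that on a Veech
surface in standard form the components of these vectors dominate their
conjugates, is reduced to the triangle inequality for a sum of cylinder
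heights. A packing argument gives the sharp bound on the Minkowski constant.
The transcendence criterion is obtained with no assumption on the Veech group.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

We show that the results of Hubert and Schmidt \cite{HS} on Cheung's continued
fractions can be proved directly on the flat surface, with no use of its affine
diffeomorphisms. Throughout, $S$ is a compact translation surface with a finite
nonempty set $\Sigma$ of (possibly removable) singularities, and $\Vsc(S)$ is
its set of saddle connection vectors.

The quality of approximation by a set $Z\subset\mathbb R^2$ is governed by its
Minkowski constant $\mu(Z)$. In \cite{HS} it is shown that
$\mu(\Vsc(S))\le\pi\vol(S)$. Minkowski's own method gives more.

\begin{Thm}\label{t:mink}
If the cone angles of $S$ at the points of $\Sigma$ add up to $2\pi m$, then
\[ \mu(\Vsc(S))\le \frac{\vol(S)}{m}\le \vol(S). \]
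\end{Thm}

The main result of \cite{HS} compares the components of a saddle connection
vector with their conjugates. Recall that on a Veech surface in standard form,
both the horizontal and the vertical direction are periodic.

\begin{Thm}\label{t:dom}
Let $\K\subset\mathbb R$ be a number field with $\Vsc(S)\subset\K^2$. If the
horizontal direction is periodic, then there is $c=c(S)>0$ such that
\[ |v_2|\ge c\,|\sigma(v_2)| \]
for every $(v_1,v_2)\in\Vsc(S)$ and every embedding $\sigma:\K\to\mathbb C$. If
the vertical direction is periodic, the same holds for $v_1$. In particular, it
holds for both components on a Veech surface in standard form whose saddle
connection vectors have components in its trace field.
\end{Thm}

One point of comparison needs care. The abstract of \cite{HS} and the proof of
Theorem~2 there assume standard form, but the displayed statement asks only for
horizontal periodicity.\footnote{All numbering and comments refer to the arXiv
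version of October 2010.} Read literally, that statement is false for $v_1$.
In Section~\ref{ss:vertical} we give a counterexample, and we check that
Theorem~\ref{t:dom} covers every surface for which the literal statement is
true.

The transcendence criterion of \cite{HS} needs no such amendment. It is the
special case of the following in which $S$ is a horizontally periodic Veech
surface and $\K$ is its trace field.

\begin{Thm}\label{t:transc}
Let $\K\subset\mathbb R$ be a number field of degree $D$. Suppose that
$\Vsc(S)\subset\K^2$ and that $S$ has a horizontal saddle connection. Let
$\xi\in[0,1]\setminus\K$ have an infinite $\Vsc(S)$-expansion $(p_n,q_n)$. If
\[ \limsup_{n\to\infty}\frac{\log\log q_n}{n}>\log(2D-1), \]
then $\xi$ is transcendental.
\end{Thm}

\subsection{Related work}
Criteria like Theorem~\ref{t:transc} go back to Davenport and Roth \cite{DR}.
Versions for triangle groups are due to Bugeaud, Hubert and Schmidt \cite{BHS}
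and to Calta and Schmidt \cite{CS}. These rest on the domination of conjugates
by traces, as does \cite{HS}. There, domination is first proved for traces, by
Perron--Frobenius theory for pseudo-Anosov maps. It is transferred to matrix
entries by means of a parabolic element, and then to saddle connection vectors
by Veech's theorem and the finiteness of the number of cusps. All three steps
are dispensed with here.

The tools we use instead are familiar. Writing periods in terms of cylinder
heights and intersection numbers is the basis of Thurston's construction
\cite{Th}. Viewing conjugated periods as a cohomology class is an idea found in
McMullen's work \cite{Mc1}; see \cite{Mc2} for much deeper relations between
heights and periodic directions. Our contribution is to observe that these
tools suffice.

The bound on the Minkowski constant in \cite{HS} combines John's ellipse theorem
with Vorobets' estimate \cite{V} for the shortest saddle connection. We use
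neither. The sharp form of the latter estimate is in \cite{BG}, and a Dirichlet
theorem for saddle connections is in \cite{MTW}.

Two steps are not new. Lemma~\ref{l:conv} is due to Cheung, Hubert and Masur
\cite{CHM}, and we include its proof. The concluding deduction in
Section~\ref{s:trans} is that of \cite{BHS,HS}. As in those papers it uses the
Roth--LeVeque theorem, which is the only deep result entering the proofs of the
three theorems.

\subsection{Outline}
Section~\ref{s:back} collects definitions and standard facts.
Theorem~\ref{t:mink} is proved in Section~\ref{s:mink}. Theorem~\ref{t:dom} and
a height bound are proved in Section~\ref{s:hts}, independently of each other
and of Theorem~\ref{t:mink}. Theorem~\ref{t:transc} follows in
Section~\ref{s:trans}.

\section{Background}\label{s:back}

\subsection{Cheung's $Z$-expansions}
Let $Z\subset\mathbb R^2\setminus\{0\}$ have finitely many points in each
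bounded set, and let $\xi>0$. Put
\[ Z_+=\{v\in Z:\ \xi v_1+v_2>0\},\qquad \hor(v)=|\xi v_2-v_1|. \]

\begin{Def}
A vector $v\in Z_+$ is a \emph{convergent} of $\xi$ if $\hor(v)\le\hor(w)$ for
all $w\in Z_+$ with $|w_2|\le|v_2|$. The \emph{$Z$-expansion} of $\xi$ lists the
convergents $(p_n,q_n)$ in nondecreasing order of $q_n$.
\end{Def}

\begin{Def}
The \emph{Minkowski constant} $\mu(Z)$ is the supremum of
$\frac14\area(\mathcal C)$ over the bounded convex sets
$\mathcal C=-\mathcal C$ that miss $Z$.
\end{Def}

\begin{Lem}[Cheung--Hubert--Masur]\label{l:conv}
Suppose that $Z=-Z\subset\K^2$ for a field $\K\subset\mathbb R$, and that
$(a,0)\in Z$ with $a>0$. If $\xi\notin\K$ has an infinite $Z$-expansion, then
$q_n\to\infty$, and whenever $q_n\ge a$ we have
\[ |q_n\xi-p_n|\le \mu(Z)/q_{n+1}. \]
\end{Lem}

\begin{proof}
Comparison with $(a,0)$ shows that every convergent $(p,q)$ has
$|q\xi-p|\le a$. Since $\xi p+q>0$, this gives $q>-a\xi/(1+\xi^2)>-a$. So only
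finitely many convergents have $q$ below a given bound, and $q_n\to\infty$.

Let $q_n\ge a$ and $\delta=|q_n\xi-p_n|$. The parallelogram
\[ P=\{w\in\mathbb R^2:\ |w_2|<q_{n+1},\ \hor(w)<\delta\} \]
has area $4\delta q_{n+1}$, so it suffices to show that it misses $Z$. If not,
choose $w\in P\cap Z$ with $\hor(w)$ least. As $\xi\notin\K$, one of $\pm w$
lies in $Z_+$; say $w$ does. By minimality $w$ is a convergent. From
$w_2<q_{n+1}$ we get $-a<w_2\le q_n$. Thus $|w_2|\le q_n$ and $\hor(w)<\delta$,
which is impossible because $(p_n,q_n)$ is a convergent.
\end{proof}

\subsection{Translation surfaces}\label{ss:surf}
A \emph{segment} is a straight path in $S$ with no point of $\Sigma$ in its
interior. Its \emph{vector} is the integral of $(dx,dy)$ along it. A
\emph{saddle connection} is a segment with both ends in $\Sigma$. Both
orientations are allowed, so $\Vsc(S)=-\Vsc(S)$.

We use two basic facts; see \cite{MT} for an introduction. First, only finitely
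many segments of bounded length join a given point to $\Sigma$. In particular,
bounded subsets of $\Vsc(S)$ are finite. Second, $S$ can be triangulated by
saddle connections, so that finitely many of these generate
$H_1(S,\Sigma;\mathbb Z)$.

A direction is \emph{periodic} if removing $\Sigma$ and the saddle connections
in that direction leaves finitely many open flat cylinders. Each boundary
component of such a cylinder contains a point of $\Sigma$.

\subsection{Approximation by algebraic numbers}
Let $\K\subset\mathbb R$ be a number field of degree $D$, with ring of integers
$\mathcal O_\K$. The height of $\alpha\in\K$ relative to $\K$ is
$H_\K(\alpha)=\prod_\nu\max\{1,\|\alpha\|_\nu\}$, the product being over all
places, with the usual normalization. It is the $D$th power of the absolute
multiplicative Weil height. For $a,b\in\mathcal O_\K$ with $b\ne0$, the product
formula gives
\begin{equation}\label{e:ht}
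H_\K(a/b)\le\prod_{\sigma:\K\to\mathbb C}\max\{|\sigma(a)|,|\sigma(b)|\}.
\end{equation}

\begin{Thm}[Roth--LeVeque]\label{t:roth}
Let $\xi\notin\K$ be a real algebraic number and let $\eps>0$. There is
$c'>0$ such that $|\xi-\alpha|\ge c'H_\K(\alpha)^{-2-\eps}$ for all
$\alpha\in\K$.
\end{Thm}

See \cite[Chapter~4]{L} or \cite[Theorem~2.5]{B}. The statement there is for
the naive height of $\alpha$, which is at most $2^DH_\K(\alpha)$. We write $\ll$
and $\gg$ for inequalities up to a positive constant factor.

\section{Minkowski constants}\label{s:mink}

Minkowski's argument on a torus is that half of a symmetric convex body free of
nonzero lattice points embeds. On $S$ we place the half-size body around all of
the singularities at once.

\begin{proof}[Proof of Theorem~\ref{t:mink}]
Let $\mathcal C=-\mathcal C$ be a bounded convex set of positive area that
misses $\Vsc(S)$. We may assume it open. Put $B=\frac12\mathcal C$, so that
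$B-B=\mathcal C$.

We claim that a point $x\notin\Sigma$ is joined to $\Sigma$ by at most one
segment with vector in $B$. There are finitely many such segments, and they
leave $x$ in distinct directions. If there are two or more, let $u,w$ be the
vectors of two of them that make the smallest angle. If this angle is $\pi$,
the two segments together form a saddle connection with vector $u-w$.
Otherwise, the triangle $T$ with vertices $0,u,w$ lies in $B$, and by minimality
it contains the vector of no third segment from $x$ to $\Sigma$. Flowing from
$x$ along the vectors of $T$ therefore maps $T$ to $S$, by local translations,
with only $u$ and $w$ going to $\Sigma$. The side $[w,u]$ then gives a saddle
connection with vector $u-w$. In both cases $u-w\in\mathcal C\cap\Vsc(S)$. This
contradiction proves the claim.

In each direction exactly $m$ rays leave $\Sigma$. Since $B$ misses $\Vsc(S)$,
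none of them returns to $\Sigma$ while its vector stays in $B$. So the segments
that start in $\Sigma$ and have vector in $B\setminus\{0\}$ form an $m$-sheeted
cover of $B\setminus\{0\}$. Taking endpoints maps this cover to
$S\setminus\Sigma$ by a local isometry, which is injective by the claim applied
to the reversed segments. Hence
\[ \tfrac m4\area(\mathcal C)=m\area(B)\le\vol(S). \qedhere \]
\end{proof}

\begin{Rmk}
Equality holds if $S$ is tiled by $m$ unit squares and $\Sigma$ is the set of
all their vertices, since then $\Vsc(S)$ misses $(-1,1)^2$.
\end{Rmk}

\section{Bounding the height of convergents}\label{s:hts}

\subsection{Domination of conjugates}
The point is that a component of a saddle connection vector is a sum, without
cancellation, of numbers from a fixed finite list.

\begin{proof}[Proof of Theorem~\ref{t:dom}]
Let $h_1,\dots,h_r>0$ be the heights of the horizontal cylinders. A segment
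crossing the $j$th cylinder, from a singularity on its bottom to one on its top,
is a saddle connection with second component $h_j$. Thus $h_j\in\K$. Put
\[ c=\min_{j,\sigma}\frac{h_j}{|\sigma(h_j)|}>0. \]
Consider a saddle connection with vector $(v_1,v_2)$; we may assume $v_2\neq0$.
It begins and ends on cylinder boundaries and, being straight, it crosses
completely each cylinder that it enters. If it crosses the $j$th cylinder $n_j$
times, then $v_2=\pm\sum_j n_jh_j$. Therefore
\[ c\,|\sigma(v_2)|\le\sum_j n_j\,c\,|\sigma(h_j)|\le\sum_j n_jh_j=|v_2|. \]
For $v_1$, use the vertical cylinders.
\end{proof}

\subsection{The height bound}
To bound heights, we need only compare conjugates with the Euclidean length
$|v|$. This requires no periodic direction.

\begin{Lem}\label{l:ht}
Suppose that $\Vsc(S)\subset\K^2$, where $\K\subset\mathbb R$ is a number field
of degree $D$. For all $v\in\Vsc(S)$, all $\sigma$ and $i=1,2$ we have
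$|\sigma(v_i)|\ll|v|$. If $v_2\ne0$, then
\[ H_\K(v_1/v_2)\ll|v|^D. \]
The implied constants depend only on $S$ and $\K$.
\end{Lem}

\begin{proof}
Integration of $dx$ and $dy$ extends $v_1$ and $v_2$ to homomorphisms on
$H_1(S,\Sigma;\mathbb Z)$. This group is generated by finitely many saddle
connections, so both take values in $d^{-1}\mathcal O_\K$ for some integer
$d\ge1$. Hence $\sigma\circ v_i$ is a class in
$H^1(S,\Sigma;\mathbb C)=H^1_c(S\setminus\Sigma;\mathbb C)$. By de Rham's
theorem, it is given by integrating a smooth closed $1$-form with compact
support in $S\setminus\Sigma$. Such a form is bounded in the flat metric, so its
integral along a saddle connection is at most a constant times the length. This
is the first assertion. The second follows from \eqref{e:ht} with
$(a,b)=(d\,v_1,d\,v_2)$.
\end{proof}

\subsection{The role of the vertical direction}\label{ss:vertical}
The following two remarks justify the comment after Theorem~\ref{t:dom}. They
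are not used in any of the proofs. Both rely on Veech's theorem \cite{Vch}: on a
Veech surface, the saddle connection directions are periodic, and they are
exactly the directions fixed by parabolic elements of the Veech group.

\begin{Rmk}[Vertical periodicity is necessary]
Let $S$ be a Veech surface with trace field $\K$ and $\Vsc(S)\subset\K^2$. All
embeddings of $\K$ are real, see \cite{HL}. Suppose that
$|v_1|\ge c\,|\sigma(v_1)|$ for all $v$ and $\sigma$, and take $d$ as in the
preceding proof. If $v_1\neq0$, then $d\,v_1$ is a nonzero algebraic integer, so
\[ 1\le\prod_\sigma|\sigma(d\,v_1)|\le(d\,|v_1|/c)^D, \]
that is, $|v_1|\ge c/d$. But by Theorem~\ref{t:mink} the strip $|x|<c/d$
contains a saddle connection vector. This vector must be vertical, so the
vertical direction is periodic.
\end{Rmk}

\begin{Rmk}[It is not automatic]
Let $\lambda=2\cos(\pi/7)$, $\K=\mathbb Q(\lambda)$ and $\tau=\lambda^2-1$. We
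use the observation of Rosen and Towse \cite{RT} that $\tau$ is a hyperbolic
fixed point of the Hecke group
\[ G_7=\left\langle\begin{pmatrix}1&\lambda\\0&1\end{pmatrix},
\begin{pmatrix}0&-1\\1&0\end{pmatrix}\right\rangle . \]
The double regular heptagon has a linear image $S_0$ whose Veech group is $G_7$,
a lattice with one cusp; see \cite{Vch} and \cite[Section~4]{AS}. So every
saddle connection direction of $S_0$ is $G_7$-equivalent to the horizontal.
Parallel saddle connections thus have lengths in the ratio $1:\lambda:\tau$ of
the side and the diagonals of the heptagon. After scaling,
$e_1\in\Vsc(S_0)\subset\K^2$. Put
\[ U=\begin{pmatrix}1&-\tau\\0&1\end{pmatrix},\qquad
M=\begin{pmatrix}1&\lambda\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\\lambda&1\end{pmatrix}\in G_7 . \]
The Veech surface $S=U\cdot S_0$ has trace field $\K$, Veech group in
$\mathrm{SL}_2(\K)$, periodic horizontal direction, and $\Vsc(S)\subset\K^2$.
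These are the displayed hypotheses of \cite[Theorem~2]{HS}.

From $\lambda^3-\lambda^2-2\lambda+1=0$ we get $\tau-\lambda=\tau^{-1}$, and
hence $(1,-\tau)M=\tau^{-2}(1,-\tau)$. So $UM^ne_1\in\Vsc(S)$ has first
component $v_1=\tau^{-2n}$. Now $\tau>2$, whereas $|\sigma(\tau)|<1$ for
$\sigma(\lambda)=2\cos(3\pi/7)$. Thus $v_1\to0$ while $|\sigma(v_1)|\to\infty$.
\end{Rmk}

\section{Transcendence with $Z$-fractions}\label{s:trans}

It remains to compare the upper and lower bounds for the distance from an
algebraic number to its convergents.

\begin{proof}[Proof of Theorem~\ref{t:transc}]
Suppose that $\xi$ is algebraic, and fix $\eps>0$. In what follows $n$ is large
and the implied constants do not depend on $n$. By Lemma~\ref{l:conv} and
Theorem~\ref{t:mink}, we have $q_n\to\infty$ and
$|q_n\xi-p_n|\le\vol(S)/q_{n+1}$. In particular $|p_n|\ll q_n$, so
Lemma~\ref{l:ht} gives $H_\K(p_n/q_n)\ll q_n^D$. By Theorem~\ref{t:roth},
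\[ q_n^{-D(2+\eps)}\ll\Bigl|\xi-\frac{p_n}{q_n}\Bigr|
\le\frac{\vol(S)}{q_nq_{n+1}} . \]
Hence $q_{n+1}\le q_n^{\,2D-1+2D\eps}$ for all large $n$, that is,
\[ \log\log q_{n+1}\le\log\log q_n+\log(2D-1+2D\eps). \]
Summing over $n$ and then letting $\eps\to0$, we obtain
\[ \limsup_{n\to\infty}\frac{\log\log q_n}{n}\le\log(2D-1), \]
contrary to the hypothesis.
\end{proof}

\end{document}
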